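# Finite Optimal Control for Time-Bounded Reachability in Semi-Markov Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In continuous-time Markov games, both players have optimal strategies for time-bounded reachability that switch only finitely often between positional strategies. We remove the assumption that delays are exponentially distributed. Finite optimal control exists whenever the distribution functions of the delays have convergent one-sided expansions in real powers. This covers deterministic, uniform, gamma, Weibull, Pareto, and beta delays with arbitrary real parameters. For a second class of delays we give an exact criterion for finite optimal control, and verify it for lognormal delays. Finally, we show that non-exponential delays separate early from late scheduling: if decisions can be revised during a delay, rates that are affine in the age of the delay can force infinitely many switches.

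## 1 Introduction

Continuous-time Markov decision processes (CTMDPs) and continuous-time Markov games (CTMGs) model the control of stochastic real-time systems under the assumption that all delays are exponentially distributed. Many delays are not. Time-outs are deterministic, lifetimes are often Weibull distributed, and repair times are often lognormal. Admitting such delays leads to semi-Markov decision processes and games.

We study *time-bounded reachability*, where one player maximises, and the other minimises, the probability of reaching a goal before a deadline. Optimal decisions depend on the remaining time, and the basic structural question is whether they have to change infinitely often.

For exponential delays they do not. Miller [12] proved this for CTMDPs with a finite horizon, and Rabe and Schewe [14] proved it for CTMGs. Later work includes approximation algorithms [3] and a conditional decision procedure [10]. In control theory, finiteness of switching is known as non-Zenoness, and there are uniform switching bounds for piecewise analytic and piecewise affine differential equations [15, 16]. All these results concern finite-dimensional differential equations.

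Semi-Markov control with a finite horizon goes back to Jewell [6]. Optimality equations and measurable optimal schedulers are available in great generality [11, 4], including for reachability objectives [8]. To our knowledge, no general finiteness theorem was known.

Some assumption on the delays is needed, because two distribution functions can cross infinitely often. But the question is delicate even for gamma delays. The values satisfy a nonlinear integral equation with memory, whose kernel need not be analytic at $0$. Each switch leaves a singularity that influences all later values, so infinitely many switches could conceivably sustain each other. Approximation by phase-type distributions does not help, since finiteness is not preserved in the limit.

**Contributions.** First, we extend the theorem of Rabe and Schewe to games with delays of *power type*, a class that contains all the distributions named in the abstract except the lognormal ones (Theorem 1). The conclusion is unchanged: there are deterministic, timed-positional, co-optimal strategies with finitely many switching points. Their theorem is the case without general delays. We also drop their ban on cycles of discrete locations.

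Second, we characterise finite optimal control for suitably closed families of *regular* delays. It holds for all games if and only if it holds for acyclic games with a single choice (Theorem 2). Thus neither cycles nor an opponent create oscillation. We use this criterion to cover lognormal delays (Theorem 3).

Third, we show that the restriction to early decisions is necessary for general delays. With late scheduling and age-dependent rates, a single-player game with eight locations can require infinitely many switches (Theorem 4).

As in [14], we treat the two sides of each point in time separately and conclude by compactness. The local arguments are different. On one side we use Laplace transforms and a pigeonhole argument in the style of Blackwell [1]. On the other we exclude accumulating switches by unique continuation. Subtracting Taylor polynomials from a kernel, with estimates uniform in their degree, is an idea from the theory of Schrödinger operators [5]; see [13] for the fractional case. Our function class for Theorem 1 is modelled on Ilyashenko's almost regular germs [17].

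**Structure of the Paper.** After the preliminaries, Section 3 characterises optimal strategies. Section 4 proves finite optimal control for delays of power type. Section 5 reuses this proof for regular and lognormal delays, and Section 6 discusses late scheduling and what remains open. Two analytic lemmas are proved in the appendix.

## 2 Preliminaries

A *semi-Markov game* has a finite set of locations of three kinds.

- A *discrete* location $l$ has finitely many actions $a$, each with a distribution $\mathbf P(l,a,\cdot)$ over successors. It is left immediately.
- A *continuous* location $l$ has finitely many actions $a$, with real rates $\mathbf R(l,a,l')\ge0$.
- A *delay* location $l$ has a probability measure $\mu_l$ on $(0,\infty)$ and a successor $l^+$. The play moves to $l^+$ after an independent delay with law $\mu_l$.

Each discrete or continuous location has at least one action and belongs to the *reachability player* or the *safety player*. Continuous and delay locations are called *timed*, and $n$ is their number. We merge the goal region into one continuous location $g$ with all rates $0$. A play that stays in discrete locations forever does not reach $g$.

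The CTMGs of [14] are games without delay locations. A classical semi-Markov transition is a discrete location followed by one delay location for each action and successor.

**Schedulers and Strategies.** A strategy is a Borel map from the timed history and the current time to distributions over actions. In continuous locations, scheduling is *late*: the decision can be revised at any moment, and transitions occur with the correspondingly averaged rates. A pair of strategies induces a probability measure on plays in the usual way. Almost surely, only finitely many visits to timed locations occur in bounded time.

Throughout, $s$ denotes the *remaining* time. A *profile* $D$ fixes one action in every discrete and continuous location. A game has *finite optimal control* if, for every time bound $t_{\max}$, there are points $0=s_0<\dots<s_m$ with $s_m>t_{\max}$ and profiles $D_1,\dots,D_m$ with the following property. Playing $D_i$ whenever $s\in[s_{i-1},s_i)$ is co-optimal from every location, that is, neither player gains by deviating to any other strategy.

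**Germs.** A *germ* is a real function on an interval $(0,\varepsilon)$, where functions that agree near $0$ are identified. The left and right germs of $f$ at $s$ are $x\mapsto f(s-x)$ and $x\mapsto f(s+x)$. We write $\mathcal O$ for the germs given by convergent power series.

A germ *has a sign* if it is positive, negative, or zero throughout some interval $(0,\varepsilon)$. It is *flat* if it is $O(x^N)$ for all $N$. It *has an expansion* if, for every $\rho$, it differs by $O(x^\rho)$ from a finite sum of terms $c\,x^\gamma\log^jx$ with real $\gamma\ge0$ and integer $j\ge0$. These terms are uniquely determined.

Let $\mathcal H$ be the set of germs $k$ that extend holomorphically to a half-disc $\{\operatorname{Re}z>0,\ |z|<r\}$ and satisfy
$$|k(z)|\le C_0|z|^{\alpha-1}$$
there, for some $\alpha>0$. Germs are convolved by $(k*k')(x)=\int_0^xk(x-u)k'(u)\,du$. Integrating along rays shows that $\mathcal H$ is closed under convolution. For a square matrix $M$ over $\mathcal H$, it also gives $|M^{*j}(z)|\le C^j|z|^{j\alpha-1}/\Gamma(j\alpha)$. Hence $\sum_{j\ge1}M^{*j}$ is a matrix over $\mathcal H$.

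**Delays of Power Type.** A *series germ* is a sum $\sum_jc_jx^{\gamma_j}$ that converges absolutely for some $x>0$, where the exponents $\gamma_j\ge0$ are real and only finitely many lie below any bound. A locally finite signed measure on $[0,\infty)$ is of *power type* if all left and right germs of its distribution function are series germs.

Examples are the deterministic, uniform, phase-type, gamma, Weibull, Pareto, log-logistic, beta, and truncated normal distributions. Shifts, truncations, and finite mixtures of these are included. By Puiseux's theorem, so is every distribution with a semialgebraic distribution function.

## 3 Optimal Scheduling in Semi-Markov Games

We first eliminate the discrete locations. For $w\in\mathbb R^n$, consider the untimed game that stops at the first timed location $l$ with payoff $w_l$, and pays $0$ if it never stops. Finite stochastic games with perfect information and average payoff have deterministic positional strategies that are optimal from all locations [9], and our untimed game is a special case. Let $\hat w$ be its value vector, and let $w^D$ be its payoff vector under the profile $D$. Define
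$$F(w)_l=\begin{cases}\operatorname{opt}_a\sum_{l'}\mathbf R(l,a,l')(\hat w_{l'}-w_l)&\text{if $l$ is continuous,}\\ \hat w_{l^+}&\text{if $l$ is a delay location,}\end{cases}$$
where $\operatorname{opt}$ is $\max$ for the reachability player and $\min$ for the safety player. Replacing $\hat w$ by $w^D$ and $\operatorname{opt}$ by the action $D(l)$ gives a linear map $A_D$. The map $F$ is Lipschitz, and $F(0)=0$. Let $\Lambda\ge1$ be a common Lipschitz constant of $F$ and all $A_D$ in the maximum norm.

We call $D$ *greedy at $w$* if

- neither player can improve an entry of $w^D$ by changing her own positional choices, and
- in each continuous location $l$, the action $D(l)$ optimises $\sum_{l'}\mathbf R(l,a,l')(w^D_{l'}-w_l)$.

These are finitely many linear inequalities. We write them as $\varphi(w)\ge0$ for $\varphi\in\Phi_D$.

**Lemma 1.** *At every $w$ some profile is greedy. There is a constant $C$ such that, if $\varepsilon\ge0$ and $\varphi(w)\ge-\varepsilon$ for all $\varphi\in\Phi_D$, then $|\hat w-w^D|\le\varepsilon$ and $|F(w)-A_Dw|\le C\varepsilon$.*

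*Proof.* For existence, take optimal positional strategies of the untimed game, and then optimal actions in the continuous locations. For the estimate, fix one player's part of $D$. The payoff under the opponent's positional best response bounds $\hat w$ from one side and is within $\varepsilon$ of $w^D$. Doing this for both players gives $|\hat w-w^D|\le\varepsilon$. The second estimate follows from the definition of $F$. ∎

For continuous $l$, let $\mu_l$ be Lebesgue measure on $(0,\infty)$, and put $\mu=\operatorname{diag}(\mu_l)$. Let $\chi(s)$ be the unit vector of $g$ for $s\ge0$, and $0$ for $s<0$. The optimality equation is
$$w=\chi+\mu*F(w),\qquad w(s)=0\ \text{ for }s<0.\tag{1}$$

**Lemma 2.** *On every bounded time interval starting at $0$, equation (1) has a unique bounded Borel solution, and this solution is right-continuous. Timed-positional strategies that follow, for every $s$, a profile greedy at $w(s)$ are co-optimal, and the value is $\hat w(s)$.*

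*Proof.* For large $p$ we have $\Lambda\int e^{-pu}\mu_l(du)<1$ for all $l$. The right-hand side of (1) is then a contraction in the norm $\sup_se^{-ps}|w(s)|$. It preserves right-continuity by dominated convergence.

Let the reachability player play greedily against an arbitrary strategy. Let $V_j=w_l(s)$ if the $j$-th timed location visited is $l$ and is entered with remaining time $s\ge0$. After $g$ has been reached in time, keep $V_j=1$. In all other cases put $V_j=0$.

We claim that $(V_j)$ is a submartingale. After a move to $l'$ with remaining time $u$, greedy play secures at least $\hat w_{l'}(u)$ in expectation at the next timed location. For delay locations, the claim therefore follows from (1).

Suppose a continuous location $l\ne g$ is entered with remaining time $s$. Let $q_{l'}(u)$ be the rates used at remaining time $u$, and put $S(u)=\exp(-\int_u^s\sum_{l'}q_{l'})$. Whoever owns $l$, we have $w_l'\le\sum_{l'}q_{l'}(\hat w_{l'}-w_l)$ almost everywhere. Hence $(Sw_l)'\le S\sum_{l'}q_{l'}\hat w_{l'}$. Since $w_l(0)=0$, integration gives
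$$w_l(s)\le\int_0^sS\sum_{l'}q_{l'}\hat w_{l'}\,du,$$
and the right-hand side is at most the conditional expectation of $V_{j+1}$.

The bounded sequence $V_j$ is eventually the indicator of reaching $g$ in time. So the reachability player secures the claimed value. The argument for the safety player is symmetric. ∎

## 4 Finite Optimal Control

We want to show that one profile is greedy on each side of each point in time. For this we place $w$ in a class of functions that cannot oscillate. Since we use two such classes, we first list the properties we need.

Let $\mathcal L$ and $\mathcal R$ be vector spaces of bounded germs. Assume that they contain $\mathcal O$ and that each of their members is analytic on some interval $(0,\varepsilon)$. A function on $\mathbb R$ is *tame* if it vanishes on a left half-line, all its left germs are in $\mathcal L$, and all its right germs are in $\mathcal R$. Vectors are treated entrywise.

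A tame function is bounded on each compact interval, and analytic there outside a finite set. Tameness is preserved by translation and by multiplication with the indicator of an interval. We say that $(\mathcal L,\mathcal R)$ *suits* the game if the following hold.

- **(T1)** Every germ in $\mathcal R$ has a sign.
- **(T2)** Every germ in $\mathcal L$ has an expansion. If the expansion is an ordinary power series, the germ is in $\mathcal O$.
- **(T3)** Convolution with each $\mu_l$ preserves tameness, and near $0$ the measure $\mu_l$ has a density $k_l\in\mathcal H$.
- **(T4)** Put $k=\operatorname{diag}(k_l)$ and $r_A=\sum_{j\ge1}(kA)^{*j}$ for a real matrix $A$. For all small $\delta$, convolution with the restriction of $r_A$ to $(0,\delta)$ preserves tameness.

Fix such a pair. By (T2), a flat germ in $\mathcal L$ is zero, so the germs in $\mathcal L$ have signs too. If $W$ is in $\mathcal L^n$ or $\mathcal R^n$, then all the finitely many germs $\varphi(W)$ have signs. Hence one profile $D$ is greedy at $W(x)$ for all small $x$, and $F(W)=A_DW$. In particular, $F$ preserves $\mathcal L^n$, $\mathcal R^n$, and tameness.

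Write $w_{<a}=w\cdot1_{(-\infty,a)}$. If $w_{<a}$ is tame, then so is
$$h=\big(\chi+\mu*F(w_{<a})\big)\cdot1_{[a,\infty)}.$$
For a small $\delta$ that does not depend on $a$, we have
$$w(s)=h(s)+\int_a^sk(s-u)F(w(u))\,du\qquad(a\le s<a+\delta).\tag{2}$$

We start with right environments, where we have to find the correct profile.

**Lemma 3.** *If $a\ge0$ and $w_{<a}$ is tame, then the right germ of $w$ at $a$ is in $\mathcal R^n$.*

*Proof.* Put $H(x)=h(a+x)$. Replace $H$ and $k$ by $0$ beyond $\delta$, where $\delta$ is so small that $\Lambda\int_0^\delta k_l\le\frac12$ for all $l$. For each profile $D$, the equation $W_D=H+k*A_DW_D$ has a unique bounded solution on $[0,\infty)$. Near $0$ it equals $H+r_{A_D}*H$, so its germ is in $\mathcal R^n$ by (T4).

Denote Laplace transforms by a tilde. For each $p>0$, the contraction $\xi\mapsto\tilde H(p)+\tilde k(p)F(\xi)$ of $\mathbb R^n$ has a fixed point. If $D$ is greedy at this point, then the point solves the linear equation that determines $\tilde W_D(p)$, and hence equals $\tilde W_D(p)$. There are finitely many profiles. So one profile $D$ is greedy at $\tilde W_D(p)$ for an unbounded set of $p$.

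Let $\varphi\in\Phi_D$. If $\varphi(W_D)$ were negative on $(0,\varepsilon)$, its transform would be at most $-ce^{-p\varepsilon/2}+Ce^{-p\varepsilon}$ with $c>0$, and hence negative for all large $p$. By (T1), $\varphi(W_D)\ge0$ near $0$. Thus $F(W_D)=A_DW_D$ near $0$, and uniqueness in (2) gives $w(a+x)=W_D(x)$ for small $x>0$. ∎

In left environments, we have to exclude an accumulation of switching points. The tool is the following estimate. Its essential feature is that the constant in (b) does not depend on $N$.

**Lemma 4.** *Let $\kappa$ be a matrix over $\mathcal H$ with constants $C_0$, $r$, and $\alpha\in(0,1)$. Let $0<\eta<r/2$, and let $e$ be a Borel function with $|e(u)|\le Mu^\rho$ on $(0,\eta)$, where $\rho\ge0$. For $0<x<\eta$ and integers $N\ge1$ with $N-1<\rho+\alpha$, put*
$$Ke(x)=\int_x^\eta\kappa(u-x)e(u)\,du,\qquad p_N(x)=\sum_{j<N}\frac{(-x)^j}{j!}\int_0^\eta\kappa^{(j)}(u)e(u)\,du .$$

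*(a) If $\rho+\alpha<N$, then $Ke-p_N=O(x^{\rho+\alpha})$.*

*(b) If $\rho=N$, then $|Ke(x)-p_N(x)|\le C_1\eta^\alpha Mx^N$, where $C_1$ depends only on $C_0$ and $\alpha$.*

*Proof.* Cauchy's estimate gives $\kappa^{(j)}(u)=O(u^{\alpha-1-j})$, so $p_N$ is defined. For $x\ne u$, the residue theorem gives
$$\kappa(u-x)1_{x<u}-\sum_{j<N}\kappa^{(j)}(u)\frac{(-x)^j}{j!}=\frac1{2\pi i}\oint_{|z|=u}\frac{\kappa(u-z)\,x^N}{z^N(z-x)}\,dz .$$
Indeed, the residue at $0$ is minus the Taylor polynomial, and the pole at $x$ is enclosed exactly when $x<u$. The singularity at $z=u$ is integrable, so we can pass to the limit from smaller circles.

The right-hand side is bounded by $C_0u^{\alpha-1}(x/u)^NJ(x/u)$, where
$$J(t)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{|1-e^{i\theta}|^{\alpha-1}}{|e^{i\theta}-t|}\,d\theta .$$
The function $J$ is bounded on $[0,\frac12]$ and is $O(1/t)$ on $[2,\infty)$. On $[\frac12,2]$ it is $O(|1-t|^{\alpha-1})$, because there $|e^{i\theta}-t|\ge c(|\theta|+|1-t|)$. We obtain
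$$|Ke(x)-p_N(x)|\le C_0Mx^N\int_0^\eta u^{\rho+\alpha-1-N}J(x/u)\,du .$$

For (a), the substitution $u=x/t$ bounds the right-hand side by $C_0Mx^{\rho+\alpha}\int_0^\infty t^{N-\rho-\alpha-1}J(t)\,dt$, and this integral converges. For (b), the range $x/2\le u\le2x$ contributes $O(x^\alpha)$ to the integral, and the rest contributes $O(\eta^\alpha)$. ∎

**Lemma 5.** *If $s^*>0$ and $w_{<a}$ is tame for all $a<s^*$, then the left germ of $w$ at $s^*$ is in $\mathcal L^n$.*

*Proof.* Choose constants $r$ and $\alpha\in(0,1)$ that work for $k$ and for all the kernels $k+r_{A_D}*k$. By decreasing $\alpha$, we can make it irrational. Take $\delta<\min(r/2,s^*)$ small enough for (2) and (T4), and put $a=s^*-\delta$ and $W(x)=w(s^*-x)$. Then (2) reads
$$W(x)=h(s^*-x)+\int_x^\delta k(u-x)F(W(u))\,du\qquad(0<x<\delta).$$

*Step 1: $W$ has an expansion.* We show by induction on $j$ that $W=P+O(x^{j\alpha})$ for some $P\in\mathcal L^n$. For $j=0$, take $P=0$.

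Given $P$, choose a tame function $f$, supported in $[a,s^*)$, whose left germ at $s^*$ is $F(P)$. Since $F$ is Lipschitz, $F(W(u))-f(s^*-u)=O(u^{j\alpha})$. As $(j+1)\alpha$ is not an integer, Lemma 4(a) gives
$$W(x)=(h+\mu*f)(s^*-x)+\text{a polynomial}+O(x^{(j+1)\alpha}).$$
By (T3), this completes the induction. By (T2), $W$ has an expansion.

*Step 2: a profile that is greedy up to flat terms.* Truncate the expansion of $W$ so late that every non-flat germ $\varphi(W)$, for every profile, keeps its leading term. Choose $D$ greedy at the truncation for all small $x$. For each $\varphi\in\Phi_D$, the germ $\varphi(W)$ is then positive or flat.

Let $y$ be the vector of the flat ones (or $y=0$ if there are none), and put $e=F(W)-A_DW$. By Lemma 1,
$$|e(x)|\le C|y(x)|\qquad\text{for small }x.\tag{3}$$
Substitute $F(W)=A_DW+e$ in (2) and solve the linear part. With $\kappa=k+r_{A_D}*k$, we get
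$$W(x)=(h+r_{A_D}*h)(s^*-x)+\int_x^\delta\kappa(u-x)e(u)\,du .\tag{4}$$
The first term is in $\mathcal L^n$ by (T4).

*Step 3: the flat terms vanish.* Apply the linear forms that define $y$ to (4). This replaces $\kappa$ by another matrix over $\mathcal H$, to which we apply Lemma 4. Fix $\eta<\delta$ so small that (3) holds on $(0,\eta)$ and $CC_1\eta^\alpha\le\frac12$.

The part of the integral over $[\eta,\delta]$ is bounded for $x\in(0,\eta)$ and analytic at $x=0$. Hence
$$y=G+Ke\qquad\text{on }(0,\eta),$$
where $G$ is bounded and its entries have germs in $\mathcal L$. Since $y$ is flat, $M_N=\sup_{0<x<\eta}x^{-N}|y(x)|$ is finite for every $N$. By (3) and Lemma 4(b),
$$|Ke(x)-p_N(x)|\le\tfrac12M_Nx^N .$$

In particular, $G+p_N=O(x^N)$ for all $N$. So the expansion of $G$ is an ordinary power series. By (T2), $G$ is analytic at $0$, with Taylor polynomials $-p_N$. Cauchy's estimates near $0$, and the boundedness of $G$ away from $0$, give a constant $B$ with
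$$|G(x)+p_N(x)|\le B^{N+1}x^N\qquad\text{for all $N$ and all }x\in(0,\eta).$$
Therefore $M_N\le B^{N+1}+\frac12M_N$, and so $|y(x)|\le2B(Bx)^N$ for all $N$. Thus $y=0$ near $0$.

By (3), also $e=0$ near $0$. The integral in (4) is then in $\mathcal O^n$, and $W\in\mathcal L^n$. ∎

**Proposition 1.** *If some pair $(\mathcal L,\mathcal R)$ suits a game, then $w$ is tame and the game has finite optimal control.*

*Proof.* The function $w_{<0}=0$ is tame. Suppose that the supremum $s^*$ of all $a$ with tame $w_{<a}$ is finite. Then $w_{<s^*}$ is tame, by Lemma 5 if $s^*>0$. By Lemma 3, $w_{<s^*+\varepsilon}$ is tame for small $\varepsilon>0$, a contradiction.

So $w$ is tame, and each point has a left and a right environment on which one profile is greedy. By compactness, finitely many points cut $[0,t_{\max}+1]$ into open intervals with this property. Greediness is a closed condition and $w$ is right-continuous, so each profile is also greedy at the left endpoint of its interval. Now apply Lemma 2. ∎

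It remains to find a suitable pair. Series germs are not enough, because convolution creates logarithms. We use germs that have an expansion and grow moderately on the Riemann surface of the logarithm. Appendix A defines this class $\mathcal Q$ and proves the following.

**Lemma 6.** *Convolution with a measure of power type preserves $(\mathcal Q,\mathcal Q)$-tameness, and $(\mathcal Q,\mathcal Q)$ suits every game whose delays are of power type.*

With Proposition 1, this gives our main result.

**Theorem 1.** *Every semi-Markov game whose delays are of power type has finite optimal control.*

## 5 Regular and Lognormal Delays

Lognormal distribution functions are flat at $0$, and hence not of power type. However, only left germs needed expansions in Section 4. Right germs only needed signs.

Call a distribution *regular* if every left germ of its distribution function is in $\mathcal O$, and every right germ has a derivative in $\mathcal H$. Lognormal distributions are regular. So are all examples of power type listed in Section 2, except for beta distributions whose second parameter is not an integer.

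For a family $\mathcal D$ of regular distributions, let $\mathcal A\subseteq\mathcal H$ be the convolution algebra generated by $\mathcal O$ and all right germs of their densities. We call $\mathcal D$ *non-oscillating* if the primitive $1*N$ has a sign for every $N\in\mathcal A$. This condition concerns finite convolutions only, and does not refer to games.

We call $\mathcal D$ *closed* if it contains every distribution with an analytic density on an interval $[0,b]$ and, along with the law of $X$, the conditional law of $X-b$ given $X>b$.

**Theorem 2.** *For a family $\mathcal D$ of regular distributions, consider these statements.*

1. *$\mathcal D$ is non-oscillating.*
2. *Every game with delays in $\mathcal D$ has finite optimal control.*
3. *Every acyclic game with delays in $\mathcal D$ in which only one location offers a choice has finite optimal control.*

*Then $1\Rightarrow2\Rightarrow3$. If $\mathcal D$ is closed, all three are equivalent.*

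*Proof.* The implication $2\Rightarrow3$ is trivial.

*$1\Rightarrow2$.* Let $\iota$ be the unit mass at $0$. For $M\in\mathcal A$, the element $\iota-M$ has the convolution inverse $\iota+\sum_{j\ge1}M^{*j}$. Consider the commutative ring
$$\mathcal B=\{N*(\iota-M)^{-1}\mid N\in\mathbb R\iota+\mathcal A,\ M\in\mathcal A\}\subseteq\mathbb R\iota+\mathcal H .$$
Put $\mathcal L=\mathcal O$ and $\mathcal R=1*\mathcal B$. Then $\mathcal O\subseteq\mathcal R$, the space $\mathcal R$ is closed under convolution with $\mathcal B$, and (T2) holds trivially.

For (T1), note that every $f\in1*(\mathbb R\iota+\mathcal A)$ has a sign. Suppose $f>0$, and let $M\in\mathcal A$ and $\varepsilon>0$. The germs $\varepsilon f\pm M*f$ also have signs. Their integrals over $(0,x)$ are at least $(\varepsilon-\int_0^x|M|)\int_0^xf$, which is positive for small $x$. Hence both germs are positive, and $M*f=o(f)$. In particular, $1*f=o(f)$.

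The estimate on $M^{*j}$ in Section 2 shows that $(\iota-M)^{-1}=\iota+M'+M''$ with $M'\in\mathcal A$ and $M''$ bounded. Therefore $(\iota-M)^{-1}*f=(1+o(1))f$, which proves (T1).

By Cramer's rule, the entries of $r_A$ are in $\mathcal B\cap\mathcal H$. Atoms only translate functions. So, for (T3) and (T4), it suffices to consider a density $\kappa$ with left germs in $\mathcal O$ and right germs in $\mathcal B\cap\mathcal H$.

Let $f$ be tame, fix $s$, and consider $\int\kappa(u)f(s+x-u)\,du$ for small $|x|$. Only finitely many points $u_0$ in the range of integration are singular for $\kappa$ or for $f(s-\cdot)$. Outside small neighbourhoods of these, the contribution is analytic in $x$. Near $u_0$, write
$$\kappa(u_0+u)=\kappa_0(u)+\kappa_1(u)1_{u>0},\qquad f(s-u_0+t)=f_0(t)+f_1(t)1_{t>0},$$
with $\kappa_0,f_0$ analytic at $0$, $\kappa_1\in\mathcal B$, and $f_1\in\mathcal R$. Integrate over $|u|<r$, for a small $r$. The terms with $f_0$ are analytic in $x$, and so is $\int_0^{x+r}\kappa_0(x-t)f_1(t)\,dt$. The remaining term is $(\kappa_1*f_1)(x)1_{x>0}$, and $\kappa_1*f_1\in\mathcal R$. Thus $\kappa*f$ is tame, and Proposition 1 applies.

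*$3\Rightarrow1$ for closed $\mathcal D$.* Suppose $f\in1*\mathcal A$ has no sign. We may assume that $f$ takes both signs arbitrarily close to $0$. Otherwise, say $f\ge0$, we replace $f$ by $f-1*f$. This germ is negative at the zeros of $f$, but has a positive integral over $(0,x)$ for small $x$.

By closedness, each generator of $\mathcal A$ agrees near $0$ with a linear combination of densities from $\mathcal D$. Hence a positive multiple of $f$ equals $F_1-F_2$ near $0$, where each $F_i$ is a subconvex combination of distribution functions of sums of independent delays from $\mathcal D$. Each $F_i$ is the value of an acyclic game without choices, which picks at random either a chain of delay locations ending in $g$ or a dead end.

Add an initial continuous location of the reachability player, whose two actions lead with rate $1$ to these two games. Its value is $\int_0^se^{u-s}\max(F_1,F_2)(u)\,du$. An optimal strategy must choose the better action for almost every $u$ with $F_1(u)\ne F_2(u)$. It therefore switches infinitely often. ∎

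Appendix B verifies the criterion in the following case.

**Lemma 7.** *The family of all lognormal distributions and all regular distributions of power type is non-oscillating.*

**Theorem 3.** *A semi-Markov game has finite optimal control if each of its delays is lognormal, or regular and of power type.*

## 6 Variances

**Late Scheduling with Age-Dependent Rates.** So far, a general delay runs to its end once it has started. Its late counterpart is a continuous location whose rates depend on the *age* $\tau$, the time since the last transition, and whose action can be revised at any moment. For constant rates, finite control holds for both early and late scheduling [14]. For age-dependent rates, the two cases differ.

The idea is to use the age to build an equation with proportional delay, of the kind studied by Kato and McLeod [7].

**Theorem 4.** *There is a single-player game with eight locations, time bound $1$, and rates affine in the age $\tau\in[0,1]$, in which every optimal late strategy switches infinitely often in the initial location.*

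*Proof.* All locations belong to the safety player. Put $\varepsilon=\frac1{32}$, $\beta_1=\frac12$, and $\beta_2=\frac14$. The parameter $\theta\in[0,1]$ is fixed below. Besides $g$, there are five continuous locations:

| location | action | rates |
|---|---|---|
| $o$ | single | none |
| $p$ | single | $1$ to $o$ |
| $l_i$ ($i=1,2$) | $a$ | $2\tau$ to $o$, $1$ to $p$, $1$ to $l_i$ |
| $l_i$ ($i=1,2$) | $b$ | $2$ to $o$, $1$ to $l_2$ |
| $l_0$ (initial) | $i\in\{1,2\}$ | $5$ to $l_i$ |

Both actions of $l_1$ have additional rates $2\theta\varepsilon$ to $d_1$ and $(1-\theta)\varepsilon$ to $p$. Both actions of $l_2$ have additional rates $\theta\varepsilon$ to $p$ and $2(1-\theta)\varepsilon$ to $d_2$. In all five locations, a rate to $g$ fills the total rate up to $5$. Self-loops reset the age.

The locations $d_1,d_2$ are discrete. In $d_i$, one action leads to $p$ with probability $\frac12$, and the other leads to $o$ with probability $\frac12(1+\beta_i)$. The remaining probability goes to $g$.

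*The value equation.* The time of the next transition does not depend on the actions. The contraction and martingale arguments of Lemma 2 therefore apply. If $v_l(s)$ is the value on entering $l$, then $z_l(s)=e^{5s}(1-v_l(s))$ satisfies
$$z_l(s)=1+\int_0^s\max_a\sum_{l'}\mathbf R(l,a,l',s-u)\,z_{l'}(u)\,du$$
in the five locations, and $z_g=0$. Write $t_+=\max(t,0)$. Then $z_o=1$, $z_p=1+s$, and $z_{d_i}=\frac12z_p+\frac12(\beta_i-s)_+$. Subtracting the equations for $l_1$ and $l_2$, we find that $y=z_{l_1}-z_{l_2}$ satisfies
$$y(s)=c(s)+\int_0^sH(s,u)\,du,$$
where
$$H(s,u)=(2s-1-u+y(u))_+-(2s-1-u)_+,$$
$$c(s)=\varepsilon\int_0^s\big[\theta(\tfrac12-u)_+-(1-\theta)(\tfrac14-u)_+\big]\,du .$$

*The choice of $\theta$.* The number $H(s,u)$ lies between $0$ and $y(u)$. By Gronwall's inequality, $|y|\le3\varepsilon$ on $[0,1]$, we have $y\ge0$ for $\theta=1$, and $y\le0$ for $\theta=0$. Also by Gronwall's inequality, $y(1)$ is continuous in $\theta$. Fix $\theta$ with $y(1)=0$. Since $c$ is not identically zero for any $\theta$, neither is $y$.

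*The delay equation.* We have $|\partial_sH|\le2$, and $\partial_sH=0$ unless $|2s-1-u|\le3\varepsilon$. Hence $|y'|\le\varepsilon+3\varepsilon+12\varepsilon=\frac12$ almost everywhere. Together with $y(0)=y(1)=0$, this makes $u\mapsto u-y(u)$ an increasing bijection of $[0,1]$, and gives $|y(s)|\le\frac12(1-s)$.

Define the increasing bijection $\sigma:[\frac12,1]\to[0,1]$ by $\sigma(s)-y(\sigma(s))=2s-1$. For $\frac12<s<1$, we have $\sigma(s)<s$, $H(s,s)=0$, and $c'(s)=0$. Differentiation gives
$$y'(s)=2\big(\sigma(s)-(2s-1)\big)=2\,y(\sigma(s)).\tag{5}$$

Suppose $y\ge0$ just left of $1$. By (5), $y$ is nondecreasing there, so $y(1)=0$ forces $y=0$ near $1$. The same holds if $y\le0$. Let $[s_0,1]$ be the maximal interval ending at $1$ on which $y$ vanishes. By (5), $y$ vanishes on $[\sigma(\max(s_0,\frac12)),1]$. If $s_0>\frac12$, this contradicts maximality. If $s_0\le\frac12$, it gives $y\equiv0$, which we have excluded.

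So $y$ takes both signs arbitrarily close to $1$. While waiting in $l_0$, an optimal strategy must choose action $1$ at almost all $s$ with $y(s)>0$, and action $2$ at almost all $s$ with $y(s)<0$. ∎

If actions are instead fixed on entering a location, the conditional delays of this game have analytic densities on $[0,1]$, and Theorem 1 applies. The infinite switching is thus caused by late scheduling alone.

**Other Delays.** We do not know whether Theorem 2 holds without regularity. In particular, our results do not cover inverse Gaussian delays, whose densities are not in $\mathcal H$. Nor do they cover games that combine a lognormal delay with a non-regular delay of power type. The proofs give no bound on the number of switching points.

# Appendix

## A Delays of Power Type

This section proves Lemma 6. Call a germ *moderate* if it extends holomorphically to a part $0<|z|\le r$ of the Riemann surface of the logarithm, with
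$$|f(z)|\le C(1+|\arg z|)^m$$
for some $C$ and $m$. Let $\mathcal Q$ be the space of moderate germs that have an expansion. It contains all series germs and all bounded terms $x^\gamma\log^jx$, and it is closed under multiplication by $\mathcal O$.

### A.1 Expansions Determine Germs

Let $f$ be moderate, possibly complex-valued, and suppose $f(x)=O(x^\rho)$ on the real axis. Consider
$$E(\zeta)=e^{\rho\zeta}f(re^{-\zeta})(1+\zeta)^{-m}\qquad(\operatorname{Re}\zeta\ge0).$$
This function is of exponential type and bounded on the positive real axis. On the imaginary axis it is bounded by a constant $C'$ that does not depend on $\rho$. The Phragmén–Lindelöf principle in the two quadrants shows that $E$ is bounded. The same principle in the half-plane then gives $|E|\le C'$. Thus
$$|f(z)|\le C'\,|z/r|^\rho\,|1+\log(r/z)|^m .\tag{6}$$

Letting $\rho\to\infty$, we see that a flat moderate germ is zero. Applying (6) to remainders shows that the expansion of a germ in $\mathcal Q$ is valid in every sector of bounded argument. By Cauchy's estimates, it can be differentiated termwise.

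If the expansion is an ordinary power series, then $f(ze^{2\pi i})-f(z)$ is moderate and flat, and hence zero. So $f$ is single-valued and bounded on a punctured disc, and $f\in\mathcal O$. This proves (T2). It also proves (T1), since a non-flat germ has the sign of its leading term.

### A.2 Convolution

On each compact interval, a measure of power type consists of finitely many atoms and a density $\kappa$ that is analytic outside a finite set. Each one-sided germ of $\kappa$ is the derivative of a series germ. It therefore lies in $\mathcal H$, and in $x^{\alpha-1}\mathcal Q$ for some $\alpha\in(0,1]$. Atoms only translate functions, so it suffices to show that $\kappa*f$ is tame for tame $f$. By reflection, it is enough to examine right germs.

Fix $s$. As in the proof of Theorem 2, $(\kappa*f)(s+x)$ is an analytic function of $x$ plus finitely many integrals
$$\int_{-r}^r\kappa(u_0+u)f(s-u_0+x-u)\,du .$$
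Let $\kappa_\pm$ and $f_\pm$ be the one-sided germs at $u_0$ and $s-u_0$. Choose $r$ so small that their holomorphic extensions are defined for $|z|\le2r$. Splitting at $u=0$ and $u=x$ gives
$$\int_0^r\kappa_-(u)f_+(x+u)\,du+(\kappa_+*f_+)(x)+\int_0^{r-x}\kappa_+(x+u)f_-(u)\,du .$$

The middle term is $x\int_0^1\kappa_+(xt)f_+(x(1-t))\,dt$. This formula shows that it is moderate, and termwise integration gives its expansion. In the last term, replacing the upper limit by $r$ adds a germ in $\mathcal O$. It therefore remains to show that
$$I(x)=\int_0^r\phi(x+u)\psi(u)\,du$$
is in $\mathcal Q$ when one of $\phi,\psi$ is in $\mathcal Q$ and the other is in $x^{\alpha-1}\mathcal Q$.

*$I$ is moderate.* For real $\theta$, integrate along the segment from $0$ to $re^{i\theta}$, and then along the circular arc, on the Riemann surface, back to $r$. Suppose $|z|<r/2$ and $|\arg z-\theta|<\pi/2$. Then $\operatorname{Re}(1+z/u)>0$ on this contour, so $z+u=u(1+z/u)$ is a well-defined point of the surface. The integral is holomorphic in $z$, and by Cauchy's theorem different choices of $\theta$ agree where they overlap.

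Take $\theta=\arg z$. On the segment we have $|z+u|\ge|u|$, so the integrand is at most $C(1+|\theta|)^m|u|^{\alpha-1}$ for suitable $C$ and $m$. The arc contributes at most $C(1+|\theta|)^{m+1}$.

*$I$ has an expansion.* Fix $N$. Write $\phi=P_1+\phi_1$ and $\psi=P_2+\psi_1$, where $P_1,P_2$ are truncated expansions and the remainders are $O(x^{N+2})$. By A.1, the remainders are $C^N$ when extended by $0$ to the negative axis. Hence
$$\int_0^r\phi_1(x+u)\psi(u)\,du\qquad\text{and}\qquad\int_0^rP_1(x+u)\psi_1(u)\,du=\int_0^{r+x}P_1(u)\psi_1(u-x)\,du$$
are $C^N$ up to $x=0$. Each is a polynomial plus $O(x^N)$.

What remains is a finite linear combination of integrals
$$\int_0^r(x+u)^\beta\log^i(x+u)\;u^\gamma\log^ju\,du$$
with $\beta,\gamma>-1$ and $\beta+\gamma+1>0$. Over $(0,2x)$, the substitution $u=xt$ gives $x^{\beta+\gamma+1}$ times a polynomial in $\log x$.

Over $(2x,r)$, the integrand is a finite sum of expressions $u^{\beta+\gamma}\log^{j'}u\sum_\nu c_\nu(x/u)^\nu$, where the power series converge in the unit disc. Integrate termwise. The primitive of $u^{\beta+\gamma-\nu}\log^{j'}u$ is $u^{\beta+\gamma-\nu+1}$ times a polynomial in $\log u$, whose degree and coefficients are bounded in $\nu$. The upper limit therefore contributes a convergent power series in $x$. The lower limit contributes $x^{\beta+\gamma+1}$ times a polynomial in $\log x$.

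Thus $I\in\mathcal Q$. This proves the first claim of Lemma 6, and with it (T3).

### A.3 Resolvents

The entries of $kA$ have the form $\sum_jc_jx^{\gamma_j-1}$ with all $\gamma_j\ge\alpha>0$. Give such a series the norm $\sum_j|c_j|\delta^{\gamma_j}$. With $\mathrm B$ the beta function,
$$x^{\beta-1}*x^{\gamma-1}=\mathrm B(\beta,\gamma)\,x^{\beta+\gamma-1},\qquad \mathrm B(\beta,\gamma)\le\mathrm B(\alpha,\alpha).$$
So the norm is submultiplicative up to a constant independent of $\delta$. The norms of the entries of $kA$ tend to $0$ with $\delta$. Hence the series $r_A$ converges in this norm for small $\delta$.

Its exponents arise as finite sums of the $\gamma_j$, so only finitely many lie below any bound. The restriction of $r_A$ to a small interval $(0,\delta)$ is therefore of power type, and A.2 gives (T4). ∎

## B Lognormal Delays

This section proves Lemma 7. By the beta formula in A.3, every germ in $1*\mathcal A$ is a series germ $Q_0$ plus finitely many terms
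$$\mathbb E\big[Q(x-X);\,X\le x\big].\tag{7}$$
Here $Q=\sum_\gamma c_\gamma x^\gamma$ is a series germ, and $X=X_1+\dots+X_j$ is a sum of $j\ge1$ independent lognormal variables. We express (7) as a Laplace transform by separating a weighted geometric mean of the $X_i$, a device familiar from option pricing [2].

**Separating the mean.** Let $\log X_i$ have mean $m_i$ and variance $\sigma_i^2$. Put
$$\lambda=\sum_i\sigma_i^{-2},\qquad Z=\lambda^{-1}\sum_i\sigma_i^{-2}(\log X_i-m_i),\qquad\eta_i=\log X_i-Z .$$
Then $Z$ is normal with mean $0$ and variance $1/\lambda$. It is uncorrelated with $\eta$, and hence independent of it. The vector $\eta$ is a nondegenerate Gaussian on the hyperplane $\sum_i\sigma_i^{-2}(\eta_i-m_i)=0$. We have $X=e^{Z+S}$ with $S=\log\sum_ie^{\eta_i}$.

We claim that $S$ has a minimum $S_0$ and that the law of $S-S_0$ is of power type. For $j=1$, $S$ is constant. For $j\ge2$, the function $S$ on the hyperplane is analytic, tends to infinity at infinity, and has a positive definite Hessian.

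Use polar coordinates $(r,\omega)$ around its minimiser. Then $S-S_0=r^2b(r,\omega)$ with $b$ analytic and positive, and $\tau=r\sqrt{b(r,\omega)}$ has a positive $r$-derivative for all $r\ge0$. So $r$ is analytic in $(\tau,\omega)$. Integrating the Gaussian density shows that $\Pr(S\le S_0+\tau^2)$ is analytic for $\tau\ge0$, which proves the claim.

**The Laplace representation.** By Lemma 6, the function
$$G_\gamma(\zeta)=\mathbb E\big[(1-e^{S-\zeta})^\gamma;\,S\le\zeta\big]$$
is $(\mathcal Q,\mathcal Q)$-tame. It takes values in $[0,1]$ and vanishes for $\zeta<S_0$. For $x=e^{-t}$, conditioning on $Z$ gives
$$\mathbb E\big[(x-X)^\gamma;X\le x\big]=e^{-\gamma t}\,\mathbb E\,G_\gamma(-t-Z)=e^{-\lambda t^2/2}\sqrt{\tfrac{\lambda}{2\pi}}\int G_\gamma(\zeta)\,e^{-\lambda\zeta^2/2}\,e^{-t(\lambda\zeta+\gamma)}\,d\zeta .$$

Substitute $\xi=\lambda\zeta+\gamma$. The right-hand side becomes $e^{-\lambda t^2/2}\int\varrho_\gamma(\xi)e^{-t\xi}\,d\xi$, where $\varrho_\gamma$ is tame, bounded uniformly in $\gamma$, and zero below $\lambda S_0+\gamma$. The sum $\sum_\gamma c_\gamma\varrho_\gamma$ is thus locally finite and tame, and its Laplace transform converges absolutely for large $t$.

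Collect the terms (7) with equal $\lambda$. Our germ takes the form
$$Q_0(e^{-t})+\sum_\lambda e^{-\lambda t^2/2}\int\varrho^\lambda(\xi)\,e^{-t\xi}\,d\xi,$$
with finitely many $\lambda>0$ and tame functions $\varrho^\lambda$.

**The sign.** Suppose $\varrho^\lambda$ is not zero almost everywhere. Being tame, it has a strict sign just to the right of the infimum of its essential support. For large $t$, its Laplace transform has the same sign, and its modulus lies between $e^{-Ct}$ and $e^{Ct}$ for some $C$. A nonzero series germ $Q_0$ also has a strict sign and obeys such bounds.

Hence $Q_0$ determines the sign of the germ if it is nonzero. Otherwise, the term with the least $\lambda$ whose $\varrho^\lambda$ is not zero almost everywhere does. If there is no such term, the germ is zero. ∎
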